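\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\rb}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\bar{\eta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Two Stochastic Gradient Runs Suffice:\\ Distribution-Free Fast Rates for Logistic Regression\\ in Linear Time and Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study logistic regression from $N$ independent observations in dimension $d$, assuming only that the inputs have norm at most $R$. The model may be arbitrarily misspecified. We give a single-pass stochastic gradient algorithm, with $O(d)$ memory and $O(d)$ operations per observation and per prediction, whose expected excess risk with respect to every parameter $\theta$ is $O((d+R^2\|\theta\|^2)/N)$. The bound has no Hessian eigenvalue, no exponential factor and no logarithmic factor. No estimator that outputs a single logistic model can satisfy it; ours averages the probabilities predicted by two such models, obtained from conditionally independent runs. Earlier methods with comparable guarantees maintain a $d\times d$ matrix or store the whole sample. We also prove a high-probability bound with logarithmic overheads. Both results hold for all generalized linear models with bounded features, and in Hilbert spaces with an effective dimension in place of $d$.
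\end{abstract}

\section{Introduction}

Stochastic gradient methods read each observation once and spend $O(d)$ operations on it. For least-squares regression this is enough to reach the statistical rate: averaged stochastic gradient with a constant step size has excess risk $O(1/N)$, however ill-conditioned the problem \citep{bm13}. For logistic regression, \citet{bach14} showed that averaging \citep{pj92} gives the rate $O(1/\sqrt N)$ in general, and $O(R^2/\mu N)$ if the Hessian at the optimum has lowest eigenvalue $\mu>0$. The second bound helps only when $\mu$ is larger than $R^2/\sqrt N$. \citet{bm13} removed $\mu$, but needed further conditions on the distribution. \citet{bach14} ends by asking whether the rate $O(1/N)$ is available at the cost of stochastic gradient under simple assumptions such as bounded inputs.

Later work has shown why this is difficult. When the model is misspecified, \emph{proper} estimators, which output one parameter vector, cannot have a rate $O(1/N)$ with constants polynomial in $R\|\theta\|$ \citep{hkl14}. \emph{Improper} estimators, which may output any conditional distribution, can \citep{kn04,foster18}. Known constructions hedge their predictions using an explicit description of the uncertainty on the parameter: a posterior distribution, a second-order matrix \citep{jgr20}, or a refit of the model at each test point \citep{mg22}. None of these fits in $O(d)$ memory.

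This paper shows that a second, independent run provides all the hedging that is needed. With $\sigma(s)=1/(1+e^{-s})$, our algorithm computes two vectors $\be,\be'$ in a single pass and predicts with
$$
\hat p(y|x)=\tfrac12\sigma(y\ip{\be}{x})+\tfrac12\sigma(y\ip{\be'}{x}).
$$
For every distribution of $(x,y)$ on $\{\|x\|\leq R\}\times\{-1,1\}$, we prove (Theorem~\ref{thm:main}) that
\begin{equation}\label{eq:intro}
\E\big[-\log\hat p(y|x)\big]\leq\inf_{\theta\in\rb^d}\Big\{\E\log\big(1+e^{-y\ip{\theta}{x}}\big)+1000\,\frac{d+R^2\|\theta\|^2}{N}\Big\}.
\end{equation}
The algorithm needs to know only $R$ and $N$. This answers the question of \citet{bach14}, with the smallest possible number of models in the mixture (Proposition~\ref{prop:lower}). Theorem~\ref{thm:tail} gives a high-probability version.

The mechanism is as follows. The sampling noise of one run is independent of the output of the other. Its average effect on the risk is therefore governed by the difference $\be-\be'$, and is at most linear in this difference. Averaging the two predictions lowers the logarithmic loss by an amount which is locally quadratic in the same difference. The balance between the two is at most of order $d/N$, whatever the curvature of the risk. Each of the two models may well have an excess risk of order $1/\sqrt N$.

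\section{Stochastic Approximation with Mixtures of Predictions}

This section gives the setting, the algorithm and its cost.

\subsection{Assumptions}

Let $\H$ be a separable Hilbert space. An observation $z$ defines a loss $f_z:\H\to\rb$, jointly measurable in $(z,\theta)$. For some $R>0$, we assume:
\begin{itemize}
\item[\textbf{(A1)}] \textbf{Independent observations}: $z_1,\dots,z_N$ are independent copies of $z$, and $\E|f_z(0)|<\infty$. We write $f(\theta)=\E f_z(\theta)$.
\item[\textbf{(A2)}] \textbf{Convexity and smoothness}: each $f_z$ is convex and differentiable, and $\nabla f_z$ is $R^2$-Lipschitz.
\item[\textbf{(A3)}] \textbf{Bounded gradients}: $\|\nabla f_z(\theta)\|\leq R$ for all $z$ and $\theta$.
\item[\textbf{(A4)}] \textbf{Domain}: $\C\subset\H$ is closed, convex and contains $0$. The choice $\C=\H$ is allowed.
\end{itemize}
In our main examples, $z=(x,y)$ and $e^{-f_z(\theta)}$ is a conditional density $p_\theta(y|x)$:
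\begin{itemize}
\item[--] \textbf{Logistic regression}: $f_z(\theta)=\log(1+e^{-y\ip{\theta}{x}})$, with $\|x\|\leq R$ and $y\in\{-1,1\}$.
\item[--] \textbf{Generalized linear models}: $p_\theta(y|x)\propto\exp\ip{\theta}{\Phi(x,y)}$ with respect to a finite base measure, with $\|\Phi\|\leq R/2$. Multinomial regression and conditional random fields are of this form.
\end{itemize}

For a finitely supported probability measure $\nu$ on $\C$, define
$$
\Ls(\nu)=\E_z\Big[-\log\int e^{-f_z(\theta)}\,d\nu(\theta)\Big].
$$
In the examples, this is the risk of the prediction $\int p_\theta(y|x)\,d\nu(\theta)$. The map $\Ls$ is convex, and $\Ls(\delta_\theta)=f(\theta)$. The dimension enters our bounds through
$$
d_N=\sup_{a\in\C}\ \tr\Big[G(a)\Big(G(a)+\frac{R^2}{N}I\Big)^{-1}\Big],\qquad G(a)=\E\big[\nabla f_z(a)\otimes\nabla f_z(a)\big].
$$
If $\H=\rb^d$, then $d_N\leq d$. For logistic regression, $G(a)\preccurlyeq\Sigma=\E[x\otimes x]$, so that $d_N\leq\tr[\Sigma(\Sigma+\frac{R^2}{N}I)^{-1}]$.

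\subsection{Algorithm}\label{sec:algo}

A \emph{run} of length $n$ from an \emph{anchor} $a\in\C$ uses $2n$ fresh observations. With the first $n$, it computes the average $\hat g$ of the gradients $\nabla f_z(a)$. With the losses $f_1,\dots,f_n$ of the other $n$, it starts from $\eta_0=a$ and performs
\begin{equation}\label{eq:rec}
v_t=\nabla f_t(\eta_{t-1})-\nabla f_t(a)+\frac34\,\hat g,\qquad
\eta_t=\Pi_\C\Big[\frac{n}{n+4}\Big(\eta_{t-1}-\frac{v_t}{12R^2}\Big)\Big],
\end{equation}
where $\Pi_\C$ is the orthogonal projection. It returns $\be=\frac1n\sum_{t=1}^n\eta_t$.

For $N\geq16$, let $K$ be the largest integer with $16(2^K-1)\leq N$. Set $a_0=0$ and $n_k=2^{k+1}$. Stage $k=1,\dots,K$ has two steps.
\begin{enumerate}
\item Perform two runs of length $n_k$ from $a_{k-1}$, on disjoint observations. Let $\be_k,\be_k'$ be their outputs, and set $\nu_k=\frac12(\delta_{\be_k}+\delta_{\be_k'})$.
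\item Let $a_k$ be the iterate $\eta_\tau$ of the first run, where $\tau$ is drawn independently and uniformly from $\{0,\dots,n_k-1\}$.
\end{enumerate}
In total, $\sum_k4n_k=16(2^K-1)\leq N$ observations are used. With weights $w_k=3\cdot4^{k-1}/(4^K-1)$, which sum to one, the output $\hat\nu$ is either of the following:
\begin{itemize}
\item[--] the \emph{pair} $\nu_{\hat k}$, where $\hat k$ is drawn independently with $\P(\hat k=k)=w_k$;
\item[--] the \emph{full mixture} $\sum_{k=1}^Kw_k\nu_k$.
\end{itemize}

\subsection{Running-time Complexity}

Let $\H=\rb^d$, and let $\C$ be the whole space or a ball. Each observation is used for at most two gradient evaluations and $O(d)$ further operations, and is then discarded. The indices $\tau$ and $\hat k$ can be drawn in advance. The pair is thus computed by storing a constant number of vectors, and a prediction evaluates two models. The full mixture stores and evaluates $2K=O(\log N)$ models.

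\section{Related Work}

We discuss proper estimators, then improper ones, and finally the origin of our tools. Table~\ref{tab} collects the distribution-free guarantees for binary logistic regression.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
Method & Excess risk & Memory & Computation\\
\hline
Averaged stochastic gradient & $\alpha^2/\sqrt N$ & $d$ & $d$ per observation\\
\citet{hak07} & $de^{\alpha}\log(N)/N$ & $d^2$ & at least $d^2$ per observation\\
\citet{jgr20} & $d\alpha\log(N)/N$ & $d^2$ & at least $d^2$ per observation\\
Bayesian mixtures & $d\log(\alpha N)/N$ & $dN$ & posterior sampling\\
\citet{mg22} & $(d+\alpha^2)/N$ & $dN$ & two refits per prediction\\
Theorem~\ref{thm:main} & $(d+\alpha^2)/N$ & $d$ & $d$ per observation or prediction\\
\hline
\end{tabular}
\caption{Orders of magnitude of the expected excess risk over the ball of radius $B$, with $\alpha=RB\geq1$. In the first line, $\alpha^2$ becomes $\alpha$ if the step size may depend on $B$.}
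\label{tab}
\end{table}

\subsection{Proper Estimators}

Analyses based on self-concordance \citep{bach10,bach14,bm13,mf19} give fast rates with constants that depend on the distribution through the Hessian at or near the optimum. Streaming methods based on variance reduction \citep{frostig15} or on data-dependent proximal steps \citep{cdf26} compete with empirical risk minimization, with bounds that involve a condition number of the risk or of the loss. For the logistic loss, these quantities can be exponential in $\alpha$. By the lower bounds of \citet{hkl14}, this cannot be repaired by a better analysis.

\subsection{Improper Estimators}

Bayesian mixtures have regret $O(d\log(\alpha N))$ on arbitrary sequences \citep{kn04,foster18}. Their dependence on $\alpha$ is better than ours, but they are expensive: the recent implementation of \citet{dcz26} has total cost $\tilde O(B^3N^5)$ for fixed $d$ and $R$. Second-order methods reduce the cost to about $d^2$ per observation \citep{jgr20}, and extend to several classes \citep{jgr21,akz22}.

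The closest result to ours is due to \citet{mg22}. Their sample minmax predictor satisfies a bound of the form \eqref{eq:intro}, with smaller constants, and has a dimension-free version. It keeps all the data and solves two regularized logistic regressions for each test point. The rate in Equation~\eqref{eq:intro} is therefore theirs; what is new is that it can be attained, for all losses satisfying \textbf{(A2-3)}, at the cost of stochastic gradient.

High-probability bounds were obtained by \citet{foster18}, \citet{vij21} and \citet{hzc23}, through continuous mixtures or optimization over non-convex classes. We know of no earlier one for an algorithm running in nearly linear time. \citet{bb18} proposed to average predictions along a constant-step-size trajectory, and observed that the limit can outperform the best linear model; they do not give a distribution-free rate.

\subsection{Proof Techniques}

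Without the factor $3/4$, Equation~\eqref{eq:rec} is a streaming form of proximal variance-reduced gradient \citep{jz13,xz14,frostig15}. With this factor, a run approximates a Bregman proximal step \citep{ct93} in the geometry of $f$ itself; \citet{cdf26} use a related step with the quadratic form of the input covariance. Offsetting a noise term by a Jensen gap is a classical idea in aggregation \citep{aud07,lm09,lrs15}. There, the predictors to be mixed are found by a search over the class, whereas here they are independent copies. \citet{eaton26} use the Jensen gap of two independently trained models for a different purpose, namely to bound their disagreement.

\section{Analysis in Expectation}\label{sec:exp}

We first analyze one run, which leaves a single noise term (Section~\ref{sec:one}). We then show that mixing two runs compensates for this term (Section~\ref{sec:two}), and sum over stages (Section~\ref{sec:main}).

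\emph{In all lemmas and proofs we take $R=1$.} The general case follows by applying the results to the losses $\theta\mapsto f_z(\theta/R)$ on $R\,\C$, which leaves $d_N$ and the predictions unchanged. Since $\|v_t\|\leq3$, all iterates are bounded by deterministic constants, and all expectations below are finite. We use the Bregman divergences
$$
D_z(\theta,a)=f_z(\theta)-f_z(a)-\ip{\nabla f_z(a)}{\theta-a},\qquad D(\theta,a)=\E_zD_z(\theta,a),
$$
which are non-negative and convex in $\theta$, and the potential
$$
P_n(\theta,a)=D(\theta,a)+\frac{24}{n}\|\theta-a\|^2 .
$$

\subsection{A Single Run}\label{sec:one}

Fix the anchor $a$, and let $\xi=\hat g-\nabla f(a)$ be the error on its gradient. The next lemma is proved in Appendix~\ref{app:run}.

\begin{lemma}\label{lem:run}
Assume \textbf{(A1-4)}, and consider a run of length $n\geq4$ from $a\in\C$. For every $\theta\in\C$, there is a random variable $M$ with $\E M\leq0$ such that
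\begin{multline*}
\frac34\big[f(\be)-f(\theta)\big]+\frac18D(\be,a)+\frac{24}{n}\|\be\|^2+\frac1n\sum_{t=0}^{n-1}P_n(\theta,\eta_t)\\
\leq\frac14P_{n/2}(\theta,a)+\frac{24}{n}\|\theta\|^2-\frac34\ip{\xi}{\be-\theta}+M .
\end{multline*}
If all points of $\C$ have norm at most $B$, then also $\E\max\{M,0\}\leq60(2B+1)^2/n$.
\end{lemma}

The potential thus contracts by a factor $4$. The term $\frac18D(\be,a)$ comes from the factor $3/4$ in the recursion, and is needed below. The difficulty lies in $\ip{\xi}{\be-\theta}$, whose expectation can be of order $1/\sqrt n$ because $\be$ depends on $\xi$.

\subsection{Mixing Two Runs}\label{sec:two}

Let $h(s)=\log\cosh s$. For any $\be,\be'\in\C$, we have the identity
\begin{equation}\label{eq:gain}
\Ls\Big(\frac{\delta_{\be}+\delta_{\be'}}2\Big)=\frac{f(\be)+f(\be')}{2}-\Gamma,\qquad
\Gamma=\E_z\,h\Big(\frac{f_z(\be)-f_z(\be')}{2}\Big)\geq0 .
\end{equation}
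The gain $\Gamma$ involves differences of losses, while $\xi$ is built from gradients at the anchor. The following lemma connects the two.

\begin{lemma}\label{lem:gain}
For all $a,\be,\be'\in\C$,
$$
\E_z\,h\Big(\frac{\ip{\nabla f_z(a)}{\be-\be'}}{4}\Big)\leq\frac\Gamma2+\frac{D(\be,a)+D(\be',a)}{4}.
$$
\end{lemma}
\begin{proof}
The argument of $h$ on the left is the midpoint of $\frac12[f_z(\be)-f_z(\be')]$ and $\frac12[D_z(\be',a)-D_z(\be,a)]$. Apply the convexity of $h$, then $h(s)\leq|s|$ and $D_z\geq0$ to the second point.
\end{proof}

If $h$ were quadratic, the Cauchy--Schwarz inequality would bound $-\ip{\xi}{\be-\be'}$ by the left-hand side above plus a term of order $d/n$. But $h$ grows only linearly at infinity. The next lemma, proved in Appendix~\ref{app:noise}, shows that a ridge term of order $1/n$ makes up for this.

\begin{lemma}\label{lem:noise}
Let $g,g_1,\dots,g_n$ be i.i.d.\ in $\H$ with $\|g\|\leq1$. Let $G=\E[g\otimes g]$ and $\xi=\frac1n\sum_{i=1}^n(g_i-\E g)$. For $\rho\in(0,1]$, the non-negative random variable
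$$
W=\sup_{u\in\H}\Big\{-\ip{\xi}{u}-\rho\,\E_g\,h\Big(\frac{\ip{g}{u}}4\Big)-\frac{5}{\rho n}\|u\|^2\Big\}
$$
satisfies $\E W\leq\frac{12}{\rho n}\tr\big[G(G+\frac1nI)^{-1}\big]$.
\end{lemma}

Take $g=\nabla f_z(a)$ and $u=\be-\be'$. For two runs of length $n\leq N$ from $a$, Lemmas~\ref{lem:gain} and~\ref{lem:noise} give the inequality on which both of our theorems rest:
\begin{equation}\label{eq:key}
-\ip{\xi}{\be-\be'}\leq W+\frac\rho2\Gamma+\frac\rho4\big[D(\be,a)+D(\be',a)\big]+\frac{5}{\rho n}\|\be-\be'\|^2,
\qquad\E W\leq\frac{12\,d_N}{\rho n}.
\end{equation}

\subsection{Main Bound}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume \textbf{(A1-4)} and $N\geq16$. Let $\hat\nu$ be the pair or the full mixture of Section~\ref{sec:algo}. Then, for every $\theta\in\C$,
$$
\E\,\Ls(\hat\nu)-f(\theta)\leq1000\,\frac{d_N+R^2\|\theta\|^2}{N}.
$$
\end{theorem}
\begin{proof}
Consider stage $k$, conditionally on the earlier stages, and write $a=a_{k-1}$, $n=n_k$. The two runs are i.i.d. The error $\xi$ of the first run is centered and independent of $\be'$, so
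$$
\E\ip{\xi}{\be-\theta}=\E\ip{\xi}{\be-\be'} .
$$
Moreover, $\E\|\be-\be'\|^2\leq2\,\E\|\be\|^2$. Equation~\eqref{eq:key} with $\rho=1/3$ thus gives
$$
-\frac34\E\ip{\xi}{\be-\theta}\leq\frac{27d_N}{n}+\frac18\E\Gamma+\frac18\E D(\be,a)+\frac{45}{2n}\E\|\be\|^2 .
$$
We insert this in Lemma~\ref{lem:run}, whose left-hand side absorbs the last two terms. By Equation~\eqref{eq:gain}, $\frac34\E\Ls(\nu_k)\leq\frac34\E f(\be)-\frac18\E\Gamma$. Since $a_k$ is a uniformly chosen iterate and $n_k/2=n_{k-1}$, taking full expectations yields
$$
\frac34\big[\E\Ls(\nu_k)-f(\theta)\big]+\E P_{n_k}(\theta,a_k)\leq\frac14\E P_{n_{k-1}}(\theta,a_{k-1})+\frac{27d_N+24\|\theta\|^2}{n_k}.
$$
Multiply by $4^k$ and sum over $k$. The potentials telescope, the last one is non-negative, and the first one is $P_2(\theta,0)\leq\frac{25}2\|\theta\|^2$. Using $\sum_k4^k/n_k=2^K-1$ and dividing by $4^K-1$, we obtain
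$$
\sum_{k=1}^Kw_k\big[\E\Ls(\nu_k)-f(\theta)\big]\leq\frac{25\|\theta\|^2}{2(4^K-1)}+\frac{27d_N+24\|\theta\|^2}{2^K+1}.
$$
By definition of $K$, we have $N<16(2^{K+1}-1)$, which is at most both $16(4^K-1)$ and $32(2^K+1)$. The right-hand side is therefore at most $(864\,d_N+968\|\theta\|^2)/N$. This proves the bound for the pair. The bound for the full mixture follows from the convexity of $\Ls$.
\end{proof}

A few comments are in order.
\begin{itemize}
\item[--] The bound holds for all $\theta$ at once. No bound on $\|\theta\|$ is given to the algorithm, and $f$ need not have a minimizer.
\item[--] For logistic regression, suppose that $f$ has a minimizer $\theta_*$ where the Hessian has lowest eigenvalue $\mu>0$. Then $\mu d\leq\tr\nabla^2f(\theta_*)\leq R^2/4$, and our bound is at most $250R^2(1+R^2\|\theta_*\|^2)/(\mu N)$. For prediction, this recovers the rate of \citet{bach14}, with the second power of $R\|\theta_*\|$ instead of the fourth.
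\item[--] Any upper bound may be used for $R$. Running the algorithm with $RN^{1/4}$ makes $d_N\leq\sqrt N$, and gives the dimension-free bound $1000(1+R^2\|\theta\|^2)/\sqrt N$.
\item[--] The stages do not depend on $N$. Predicting at each time with the full mixture of the completed stages gives expected regret $O((d+R^2\|\theta\|^2)\log N)$ on i.i.d.\ data. For such data, this is a bound of the kind sought by \citet{ms12}, with $O(d\log N)$ operations per round.
\end{itemize}

\section{Tail Bounds}\label{sec:tail}

The excess risk of an improper estimator can be negative. Markov's inequality is then unavailable, and a small expectation may be due to rare large gains \citep{aud07}. Theorem~\ref{thm:main} thus does not by itself give a guarantee with constant probability. We prove separately that, with constant probability, at least one stage produces a good pair. It then suffices to repeat and aggregate.

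Let $m\geq1$ and $N\geq32m$. The procedure has two phases.
\begin{enumerate}
\item Run the algorithm of Section~\ref{sec:algo} $m$ times, on disjoint blocks of $N'=\lfloor N/(2m)\rfloor$ observations. Keep the pairs $\nu_i$, $i=(j,k)$, from all repetitions $j$ and all stages $k$. Let $p_i(z)=\int e^{-f_z}d\nu_i$.
\item Let $\pi_1$ be the probability vector with $\pi_{1,(j,k)}\propto2^k$. On $n'=\lceil N/2\rceil$ fresh observations $z_1,\dots,z_{n'}$, update
\begin{equation}\label{eq:soft}
\pi_{t+1,i}=\frac{\pi_{t,i}}{2}\Big(1+\frac{p_i(z_t)}{\sum_l\pi_{t,l}\,p_l(z_t)}\Big).
\end{equation}
Output $\tilde\nu=\frac1{n'}\sum_{t=1}^{n'}\sum_i\pi_{t,i}\,\nu_i$.
\end{enumerate}
Equation~\eqref{eq:soft} is the Soft-Bayes rule of \citet{oll17}. The procedure makes a single pass. For logistic regression, it needs $O(dm\log N)$ memory, and as many operations per observation or prediction. The following result is proved in Appendix~\ref{app:tail}.

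\begin{theorem}\label{thm:tail}
There is a universal constant $c$ with the following property. Assume \textbf{(A1-4)}, and that all points of $\C$ have norm at most $B$. For all integers $m\geq1$ and $N\geq32m$, with probability at least $1-2e^{-m/c}$,
$$
\Ls(\tilde\nu)-\min_{\theta\in\C}f(\theta)\leq c\,m\,\frac{1+d_N+R^2B^2}{N}.
$$
\end{theorem}

\begin{itemize}
\item[--] In dimension $d$, the choice $m=\lceil c\log(2/\delta)\rceil$ gives excess risk $O((d+R^2B^2)\log(2/\delta)/N)$ with probability $1-\delta$. The risk bound has no factor $\log N$.
\item[--] Unlike in Theorem~\ref{thm:main}, the radius is an input, through the projection on $\C$. The constant $c$ given by our proof is large, and we have not tried to reduce it.
\end{itemize}

\section{Lower Bounds}

The next proposition shows that the term $d/N$ and the use of two models are both necessary. Neither part is new in substance. Part (a) is Assouad's method. Part (b) adapts the construction of \citet{hkl14}, so as to cover estimators of unrestricted norm. Proofs are in Appendix~\ref{app:lower}.

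\begin{proposition}\label{prop:lower}
Consider logistic regression with $\|x\|\leq R$.
\begin{itemize}
\item[(a)] Let $1\leq d\leq N$. For any estimator, proper or not, there is a distribution for which $f$ has a minimizer with $R^2\|\theta_*\|^2\leq d$, and the expected excess risk is at least $d/(20N)$.
\item[(b)] Let $d=2$. There is a universal $c>0$ such that the following holds for all large $N$. For any estimator $\hat\theta$ with values in $\rb^2$, possibly randomized, there is a distribution for which $f$ has a minimizer with $R\|\theta_*\|\leq c\log N$, and $\E f(\hat\theta)-f(\theta_*)\geq c^{-1}\sqrt{\log(N)/N}$.
\end{itemize}
\end{proposition}

By (a), Theorem~\ref{thm:main} is minimax optimal up to a constant over problems with $R^2\|\theta_*\|^2\leq d$, even among estimators with unlimited resources. On the distributions in (b), our pair has expected excess risk $O(\log^2(N)/N)$.

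\section{Conclusion}

We have shown that for logistic regression and related models, bounded features are enough to obtain the rate $O(1/N)$ with the time and memory of stochastic gradient. Strong convexity, global or local, is replaced by the gain from averaging the predictions of two independent runs. This gain grows with their disagreement, and so is large in just the cases where sampling noise can harm a single run.

Three questions remain open. (a) Can the term $R^2\|\theta\|^2/N$ be reduced within linear memory, given that Bayesian mixtures depend only logarithmically on the norm? (b) Can $\log(1/\delta)$ be added to the dimension in Theorem~\ref{thm:tail}, rather than multiplied by it, at the same cost? (c) Our argument relies on independence; is logarithmic regret possible on adversarial sequences with $O(d)$ operations per round?

\appendix

\section{Proof of Lemma~\ref{lem:run}}\label{app:run}

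Define
$$
\varphi(\eta)=\frac34f(\eta)+\frac14D(\eta,a)+\frac34\ip{\xi}{\eta},\qquad\psi(\eta)=\frac{24}{n}\|\eta\|^2 .
$$
The function $\varphi-f$ is affine, so $\varphi$ has Bregman divergence $D$. Its gradient is $\nabla\varphi(\eta)=\nabla f(\eta)-\nabla f(a)+\frac34\hat g$. Let $e_t=v_t-\nabla\varphi(\eta_{t-1})$, and let $\E_t$ denote expectation given $\hat g,f_1,\dots,f_{t-1}$. A convex function with $1$-Lipschitz gradient satisfies $\|\nabla f_z(\eta)-\nabla f_z(a)\|^2\leq2D_z(\eta,a)$ \citep[Theorem 2.1.5]{nes04}. Hence
\begin{equation}\label{eq:e}
\E_te_t=0,\qquad\E_t\|e_t\|^2\leq2D(\eta_{t-1},a),\qquad\|e_t\|\leq4 .
\end{equation}

\subsection{Pathwise Inequality}

By Equation~\eqref{eq:rec}, $\eta_t$ minimizes $\ip{v_t}{\eta}+\psi(\eta)+6\|\eta-\eta_{t-1}\|^2$ over $\C$. Strong convexity of this function gives
$$
\ip{v_t}{\eta_t-\theta}+\psi(\eta_t)-\psi(\theta)+\frac{24}{n}\|\eta_t-\theta\|^2\leq6\|\eta_{t-1}-\theta\|^2-6\|\eta_t-\theta\|^2-6\|\eta_t-\eta_{t-1}\|^2 .
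$$
By definition of $D$, and then by smoothness and Young's inequality,
\begin{align*}
\varphi(\eta_t)-\varphi(\theta)+D(\theta,\eta_{t-1})&=\ip{\nabla\varphi(\eta_{t-1})}{\eta_t-\theta}+D(\eta_t,\eta_{t-1})\\
&\leq\ip{v_t}{\eta_t-\theta}-\ip{e_t}{\eta_{t-1}-\theta}+\frac{\|e_t\|^2}{22}+\Big(\frac{11}2+\frac12\Big)\|\eta_t-\eta_{t-1}\|^2 .
\end{align*}
Set $V_t=-\ip{e_t}{\eta_{t-1}-\theta}+\|e_t\|^2/22$. Adding the two inequalities,
\begin{multline*}
(\varphi+\psi)(\eta_t)-(\varphi+\psi)(\theta)+D(\theta,\eta_{t-1})+\frac{24}{n}\|\eta_t-\theta\|^2\\
\leq6\|\eta_{t-1}-\theta\|^2-6\|\eta_t-\theta\|^2+V_t .
\end{multline*}
Let $M=\frac1n\sum_{t=1}^n\big[V_t-\frac18D(\eta_{t-1},a)\big]$. Since $D(\eta_0,a)=0$, we have $\frac1n\sum_{t=1}^nV_t\leq M+\frac1{8n}\sum_{t=1}^nD(\eta_t,a)$. We average over $t$ and apply Jensen's inequality to the convex function $\varphi+\psi-\frac18D(\cdot,a)$. We also add $\frac{24}{n^2}\|\eta_0-\theta\|^2$ to both sides, and drop $\frac{24}{n^2}\|\eta_n-\theta\|^2$ from the left. This shows that the left-hand side of the lemma is at most
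$$
\frac14D(\theta,a)+\Big(\frac6n+\frac{24}{n^2}\Big)\|a-\theta\|^2+\frac{24}n\|\theta\|^2-\frac34\ip{\xi}{\be-\theta}+M .
$$
For $n\geq4$, we have $\frac6n+\frac{24}{n^2}\leq\frac{12}n$, so the first two terms sum to at most $\frac14P_{n/2}(\theta,a)$.

\subsection{Bounding the Remainder}

By Equation~\eqref{eq:e}, $\E_tV_t\leq\frac1{11}D(\eta_{t-1},a)$, hence $\E M\leq0$.

In the bounded case, $|V_t|\leq(2B+1)\|e_t\|$. Let $s=1/(60(2B+1)^2)$, so that $|sV_t|\leq1$. Using $e^x\leq1+x+x^2$ for $|x|\leq1$,
$$
\E_te^{sV_t}\leq1+s\Big(\frac1{11}+\frac1{30}\Big)D(\eta_{t-1},a)\leq\exp\Big(\frac s8D(\eta_{t-1},a)\Big).
$$
Thus $\E e^{snM}\leq1$. Since $\max\{x,0\}\leq e^x$, we get $\E\max\{M,0\}\leq1/(sn)$. \qed

\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}

Let $\lambda=10/(\rho n)$ and $\bar d=\tr[G(G+\frac1nI)^{-1}]$, and define
$$
\Psi(u)=\rho\,\E_g\,h\big(\ip{g}{u}/4\big)+\frac\lambda2\|u\|^2,\qquad\Psi^*(\zeta)=\sup_u\big\{\ip{\zeta}{u}-\Psi(u)\big\}.
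$$
Then $W=\Psi^*(-\xi)$ and $\Psi^*(0)=0$. Since $\Psi$ is $\lambda$-strongly convex, the maximizer $u(\zeta)$ is unique, satisfies $\nabla\Psi(u(\zeta))=\zeta$, and is $1/\lambda$-Lipschitz in $\zeta$. We add the terms of $-\xi$ one at a time. As in \citet{mg22}, regularization of order $1/n$ keeps the Hessian nearly constant over each step.

\subsection{Using Self-Concordance}

We have $h'=\tanh$, $h''=1-\tanh^2$ and $|h'''|\leq2h''$; the last property is self-concordance in the sense of \citet{bach10}. It implies $h''(s+r)\geq e^{-2|r|}h''(s)$.

Fix $\zeta$, and write $u=u(\zeta)$ and $s=\ip{g}{u}/4$. Then
$$
H:=\nabla^2\Psi(u)=\frac\rho{16}G_1+\lambda I,\qquad G_1=\E_g\big[h''(s)\,g\otimes g\big].
$$
Let $\|\delta\|\leq2/n$ and $v=u(\zeta+\delta)-u$. We have $\|v\|\leq2/(\lambda n)\leq1/5$, so $|\ip{g}{v}|/4\leq1/20$. Hence $\nabla^2\Psi\succcurlyeq e^{-1/10}H$ on the segment from $u$ to $u+v$, and
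\begin{align}
\Psi^*(\zeta+\delta)&=\ip{\zeta+\delta}{u+v}-\Psi(u+v)\nonumber\\
&\leq\Psi^*(\zeta)+\ip{\delta}{u}+\ip{\delta}{v}-\tfrac12e^{-1/10}\ip{v}{Hv}\nonumber\\
&\leq\Psi^*(\zeta)+\ip{\delta}{u}+\tfrac35\ip{\delta}{H^{-1}\delta}.\label{eq:step}
\end{align}

\subsection{Bounding the Trace}

Write $G=G_1+G_2$, with $G_2=\E_g[\tanh^2(s)\,g\otimes g]$. Since $G_1\preccurlyeq G$ and $16\lambda/\rho\geq1/n$,
$$
\tr(G_1H^{-1})\leq\frac{16\bar d}{\rho},\qquad\text{while}\qquad\tr(G_2H^{-1})\leq\frac{\E_g\tanh^2(s)}{\lambda}.
$$
The second term measures the curvature lost by $h$ away from zero, and it is controlled by $\Psi^*$ itself. Indeed, $s\tanh s-h(s)\geq\frac12\tanh^2s$: both sides are even and vanish at $0$, and for $s\geq0$ their derivatives satisfy $s\,h''(s)\geq\tanh(s)\,h''(s)$. Therefore
$$
\Psi^*(\zeta)=\ip{\nabla\Psi(u)}{u}-\Psi(u)\geq\rho\,\E_g\big[s\tanh s-h(s)\big]\geq\frac\rho2\E_g\tanh^2(s),
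$$
and we obtain
\begin{equation}\label{eq:trace}
\tr(GH^{-1})\leq\frac{16\bar d}\rho+\frac n5\Psi^*(\zeta).
\end{equation}

\subsection{Recursion}

Let $\delta_i=-(g_i-\E g)/n$ and $m_i=\E\Psi^*(\delta_1+\dots+\delta_i)$, with $m_0=0$. The $\delta_i$ are independent and centered, with $\|\delta_i\|\leq2/n$ and $\E[\delta_i\otimes\delta_i]\preccurlyeq G/n^2$. Equations~\eqref{eq:step} and~\eqref{eq:trace} give
$$
m_{i+1}\leq\Big(1+\frac{3}{25n}\Big)m_i+\frac{48\,\bar d}{5\rho n^2}.
$$
Hence $\E W=m_n\leq e^{3/25}\,\frac{48\bar d}{5\rho n}\leq\frac{12\bar d}{\rho n}$. \qed

\section{Proof of Theorem~\ref{thm:tail}}\label{app:tail}

Since $\C$ is closed, convex and bounded, $f$ has a minimizer $\theta_*$ on $\C$. We write $f_*=f(\theta_*)$, $\kappa=1+d_N+B^2$ and $q=1/2592$. The symbols $c_0,c_1,\dots$ denote universal constants. We treat in turn one stage, one repetition, and the aggregation phase.

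\subsection{One Stage}

Fix an anchor $a$ and a length $4\leq n\leq N$. Let $\omega,\omega'$ be the observations used by the two runs, and $\nu$ the resulting pair. Define
$$
U=\frac34\big[f(\be)-f_*\big]+\frac18D(\be,a)+\frac1n\sum_{t=0}^{n-1}D(\theta_*,\eta_t),
$$
a sum of non-negative terms, and define $U'$ in the same way from the second run. Let
$$
S=\big\{\Ls(\nu)\leq f_*-1/n\big\}
$$
be the event that the pair strictly outperforms the best single model. The next lemma says that the stage contracts without help from the gain, outside an event of probability comparable to that of $S$.

\begin{lemma}\label{lem:dich}
There is an event $A\subset S^c$, determined by $(a,\omega,\omega')$, such that $\P(A^c)\leq\P(S)/q^2$ and
$$
\E[U\one_A]=\E[U'\one_A]\leq\frac13D(\theta_*,a)+\frac{c_1\kappa}{n}.
$$
\end{lemma}
\begin{proof}
Let $p=\P(S)$. If $p>q^2$, take $A=\emptyset$. Otherwise, let $\G$ be the set of values of $\omega'$ for which $\P(S\,|\,\omega')\leq q$. By Markov's inequality, $\P(\omega'\notin\G)\leq p/q\leq q$, and the same holds for $\omega$. Set
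$$
A=S^c\cap\{\omega\in\G\}\cap\{\omega'\in\G\}.
$$
Then $\P(A^c)\leq p+2p/q\leq p/q^2$. Both $S$ and $A$ are symmetric in $(\omega,\omega')$, so $T:=\E[U\one_A]=\E[U'\one_A]$.

\emph{Step 1: an inequality on $S^c$.} On $S^c$, Equation~\eqref{eq:gain} gives $\Gamma\leq\frac23(U+U')+\frac1n$. We also have $D(\be,a)+D(\be',a)\leq8(U+U')$. Apply Lemma~\ref{lem:run} with $\theta=\theta_*$, split $\be-\theta_*=(\be-\be')+(\be'-\theta_*)$, and use Equation~\eqref{eq:key} with $\rho=1/32$. Since $\frac34(\frac\rho3+2\rho)\leq\frac1{16}$ and $\C$ has diameter at most $2B$, we get, on $S^c$,
\begin{equation}\label{eq:U}
0\leq U\leq\frac14D(\theta_*,a)+Z+\frac{U+U'}{16}+\Lambda,\qquad\Lambda=-\frac34\ip{\xi}{\be'-\theta_*}.
\end{equation}
Here $Z=\max\{M,0\}+W+(1+552B^2)/n$ is non-negative, and $\E Z\leq c_0\kappa/n$.

Let $\Lambda_-=\max\{-\Lambda,0\}$ and $F=\frac14D(\theta_*,a)+\E Z+\frac T8$. Equation~\eqref{eq:U} implies both
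\begin{equation}\label{eq:T}
T\leq F+\E[\Lambda\one_A]\qquad\text{and}\qquad\E[\Lambda_-\one_A]\leq F .
\end{equation}
The variable $\Lambda$ is centered, but need not remain so on $A$. We use the second inequality to control this bias.

\emph{Step 2: anti-concentration.} Given $\omega'$, the variable $\Lambda$ is a sum of $n$ independent centered terms, each bounded by $b=3B/n$. Let $s^2=\E[\Lambda^2|\omega']$. Then $\E[\Lambda^4|\omega']\leq3s^4+b^2s^2$, which is at most $4s^4$ if $s\geq b$. In that case, H\"older's inequality $s^6\leq\E[|\Lambda|\,|\,\omega']^2\,\E[\Lambda^4|\omega']$ gives $s\leq2\,\E[|\Lambda|\,|\,\omega']=4\,\E[\Lambda_-|\omega']$. In all cases,
$$
s\leq4\,\E[\Lambda_-|\omega']+b .
$$

\emph{Step 3: the bias.} For $\omega'\in\G$, we have $\P(A^c|\omega')\leq2q=36^{-2}$. Let $J=\E[\Lambda_-\one_{\omega'\in\G}\one_{A^c}]$. The conditional Cauchy--Schwarz inequality, Step~2 and Equation~\eqref{eq:T} give
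$$
J\leq\frac{\E[s\one_{\omega'\in\G}]}{36}\leq\frac{\E[\Lambda_-\one_{\omega'\in\G}]}{9}+\frac b{36}\leq\frac{J+F}9+\frac b{36},
$$
that is, $J\leq F/8+b/32$. Since $\E[\Lambda\one_{\omega'\in\G}]=0$, we have
$$
\E[\Lambda\one_A]=-\E[\Lambda\one_{\omega'\in\G}\one_{A^c}]\leq J .
$$
Hence $T\leq\frac98F+\frac b{32}$, which rearranges to $\frac{55}{64}T\leq\frac9{32}D(\theta_*,a)+\frac98\E Z+\frac b{32}$. The claim follows because $18/55\leq1/3$.
\end{proof}

\subsection{One Repetition}

\begin{lemma}\label{lem:rep}
In each repetition, with probability at least $q^2/4$, some stage $k\leq K$ satisfies
\begin{equation}\label{eq:good}
\Ls(\nu_k)\leq f_*+\frac{c_3\kappa}{n_K}-\frac1{n_k}.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:dich} to each stage, conditionally on the earlier ones, and index its objects by $k$. Let $E_k=A_1\cap\dots\cap A_k$, let $E_0$ be the whole space, and let $r=\P(S_1\cup\dots\cup S_K)$. The events $E_{k-1}\cap S_k$ are disjoint, because $A_k\subset S_k^c$. Therefore
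$$
\P(E_K^c)=\sum_{k=1}^K\P(E_{k-1}\cap A_k^c)\leq\frac1{q^2}\sum_{k=1}^K\P(E_{k-1}\cap S_k)\leq\frac r{q^2}.
$$
Let $T_k=\E[U_k\one_{E_k}]$ for $k\geq1$, and $T_0=B^2/2$. The index $\tau$ of stage $k$ is independent of $E_k$ and of the iterates, so $\E[D(\theta_*,a_k)\one_{E_k}]\leq T_k$. This also holds for $k=0$, by smoothness. Lemma~\ref{lem:dich} gives $T_k\leq T_{k-1}/3+c_1\kappa/n_k$. As $n_k=2^{k+1}$, it follows that $T_K\leq c_2\kappa/n_K$.

By Markov's inequality, the event $E_K\cap\{U_K+U_K'>4c_2\kappa/n_K\}$ has probability at most $1/2$. Moreover, $\Ls(\nu_K)-f_*\leq U_K+U_K'$. With $c_3=4c_2+1$, Equation~\eqref{eq:good} thus holds for $k=K$ with probability at least $\frac12-r/q^2$. It also holds for stage $k$ on the event $S_k$. Finally, $\max\{r,\frac12-r/q^2\}\geq q^2/4$.
\end{proof}

\subsection{Aggregation}

The next lemma follows the shifted-loss argument of \citet{hzc23}.

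\begin{lemma}\label{lem:agg}
Condition on the first phase, and fix an index $i$ and $\delta\in(0,1)$. With probability at least $1-\delta$,
$$
\Ls(\tilde\nu)\leq\Ls(\nu_i)+\frac2{n'}\Big[\log\frac1{\pi_{1,i}}+8(1+B)\log\frac1\delta\Big].
$$
\end{lemma}
\begin{proof}
Equation~\eqref{eq:soft} keeps $\pi_t$ a probability vector. Define
$$
\tilde\nu_t=\sum_l\pi_{t,l}\,\nu_l,\qquad X_t=\log\frac{p_i(z_t)}{\sum_l\pi_{t,l}\,p_l(z_t)},\qquad Y_t=\log\frac{1+e^{X_t}}2=\frac{X_t}2+h\Big(\frac{X_t}2\Big).
$$
We have $Y_t=\log(\pi_{t+1,i}/\pi_{t,i})$, so $\sum_tY_t\leq\log(1/\pi_{1,i})$. By \textbf{(A3)}, $|Y_t|\leq|X_t|\leq2B$.

From $\tanh u\geq u/(1+u)$ for $u\geq0$, we get $h(u)\geq u^2/(2+2|u|)$. With $s=1/(8+8B)$, this gives $h(X_t/2)\geq sX_t^2\geq sY_t^2$. Since $|sY_t|\leq1$,
$$
e^{-sY_t}\leq1-sY_t+s^2Y_t^2\leq1-\frac s2X_t .
$$
The conditional mean of $X_t$ given the past is $\Delta_t=\Ls(\tilde\nu_t)-\Ls(\nu_i)$. Hence $\E\exp\sum_t(\frac s2\Delta_t-sY_t)\leq1$. By Markov's inequality, with probability at least $1-\delta$,
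$$
\sum_t\Delta_t\leq2\sum_tY_t+\frac2s\log\frac1\delta .
$$
The convexity of $\Ls$ concludes the proof.
\end{proof}

\subsection{End of the Proof}

The repetitions are independent. By Lemma~\ref{lem:rep}, with probability at least $1-e^{-mq^2/4}$, some index $i=(j,k)$ satisfies Equation~\eqref{eq:good}. We take the first such index, which depends only on the first phase. Its weight satisfies $\pi_{1,i}\geq2^{k-K-1}/m$, so
$$
\log\frac1{\pi_{1,i}}\leq m+2^{K-k}=m+\frac{n_K}{n_k}.
$$
Apply Lemma~\ref{lem:agg} with $\delta=e^{-m}$. Since $n'\geq N'\geq4n_K$, the term $\frac2{n'}\frac{n_K}{n_k}$ is absorbed by the term $-1/n_k$ of Equation~\eqref{eq:good}. With probability at least $1-e^{-mq^2/4}-e^{-m}$, we thus have
$$
\Ls(\tilde\nu)-f_*\leq\frac{c_3\kappa}{n_K}+\frac{4m(9+8B)}{N}.
$$
The theorem follows from $n_K>N'/16\geq N/(64m)$. \qed

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

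Both parts use the following consequence of Pinsker's inequality: two laws with Kullback--Leibler divergence at most $1/2$ satisfy $\int\min\{d\P_+,d\P_-\}\geq1/2$.

\paragraph{Part (a).} Let $x$ be uniform on the canonical basis of $\rb^d$, and let $t=\sqrt{d/N}\leq1$. Let $y$ follow the logistic model with parameter $\theta_*\in\{-t,t\}^d$, so that $\|\theta_*\|^2\leq d$. Let $\hat p_i$ be the predicted probability of $y=1$ at the $i$-th basis vector. By Pinsker's inequality, the excess risk is at least $\frac2d\sum_i(\hat p_i-\sigma(\theta_{*,i}))^2$.

Two parameters that differ in one sign give sample laws with divergence $\frac Nd\,t\tanh(t/2)\leq\frac12$, and $\sigma(t)-\sigma(-t)=\tanh(t/2)$. For uniformly random signs, each squared error therefore has mean at least $\frac18\tanh^2(t/2)$. The average excess risk is at least $\frac14\tanh^2(t/2)\geq t^2/20$.

\paragraph{Part (b).} Let $\ell(u)=\log(1+e^{-u})$, and set
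$$
b=4\log N,\qquad\beta=\frac{2}{2+(1+e)b},\qquad\varepsilon=\frac1{\sqrt{6N\beta}}.
$$
For large $N$, we have $b\geq2$, $\varepsilon\leq1/2$ and $1/N\leq\varepsilon b/8$. Under $\P_\pm$, let $y=1$, and let $x$ equal $(1/b,1/b)$, $(-1,0)$ or $(0,-1)$ with probabilities $1-\beta$, $\frac\beta2(1\pm\varepsilon)$ and $\frac\beta2(1\mp\varepsilon)$. The risks at $\theta=(u,v)$ are
$$
f_\pm(u,v)=(1-\beta)\,\ell\Big(\frac{u+v}b\Big)+\frac\beta2\big[(1\pm\varepsilon)\ell(-u)+(1\mp\varepsilon)\ell(-v)\big].
$$
We use $\max\{u,0\}\leq\ell(-u)\leq u+e^{-u}$. On the set where $f_\pm\leq f_\pm(0)=\log2$, both $u$ and $v$ are at most $4\log(2)/\beta$, and $u+v\geq-b\log(2)/(1-\beta)$. Minimizers therefore exist and have norm $O(b)$.

By the choice of $\beta$, the convex function $w\mapsto(1-\beta)\ell(w/b)+\beta w/2$ is minimal at $w=b$. Call its minimum $f_0$. Then $\frac12(f_++f_-)\geq f_0$ everywhere. On the other hand,
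$$
f_+\Big(\frac b4,\frac{3b}4\Big)=f_-\Big(\frac{3b}4,\frac b4\Big)\leq f_0-\frac{\beta\varepsilon b}4+\frac\beta N\leq f_0-\frac{\beta\varepsilon b}8 .
$$
At every $\theta$, the two excess risks are thus non-negative and sum to at least $\beta\varepsilon b/4$. The divergence between the two sample laws is $N\beta\varepsilon\log\frac{1+\varepsilon}{1-\varepsilon}\leq3N\beta\varepsilon^2=\frac12$. Under one of them, the expected excess risk is at least $\beta\varepsilon b/16$, which is of order $\sqrt{\log(N)/N}$. \qed

\end{document}
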